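\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\lce}{\mathsf{lce}}
\newcommand{\MP}{\operatorname{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\mathit{val}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\tS}{\mathsf{S}}

\begin{document}
\title{Sequence Mappability Below the $n\log^k n$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
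\maketitle

\begin{abstract}
Given a text of length $n$, the $(k,m)$-mappability problem asks, for each length-$m$ substring, at how many other positions it occurs with at most $k$ mismatches. For constant $k$, the best known solution, by Charalampopoulos et al.\ [Algorithmica 2022], is randomized and takes $\Oh(n\cdot\min\{m^k,\log^k n\})$ time. We lower the exponent of the logarithm for every constant $k\ge1$, for all $m$ and all integer alphabets. Our algorithm is deterministic, uses $\Oh(n)$ space, and takes $\Oh(n\log^{k-1}n)$ time for $k\ge3$. Up to factors polynomial in $\log\log n$, it takes $\Oh(n\log n)$ time for $k=2$ and $\Oh(n\sqrt{\log n})$ time for $k=1$. In place of $k$-errata trees, it uses an entropy argument that shrinks every substring to $\Oh(\log n)$ bits. It also yields a faster algorithm for the longest common substring with $k\ge2$ mismatches. For constant-sized alphabets, we give a trade-off that improves the term $m^k$ to $m^{\lceil k/2\rceil}$. Finally, we prove a lower bound in a restricted model that contains the earlier algorithm and ours. In this model, the exponent $k-1$ is optimal for every $k\ge2$.
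\end{abstract}

\section{Introduction}
\paragraph{The $k$-mappability problem.}
A sequencing read can be placed reliably on a reference genome only if the region it comes from has few approximate copies elsewhere. Mappability measures this for every position of the reference~\cite{Derrien}. For a text $T$ of length $n$, we write $T_i^m$ for the length-$m$ substring starting at position $i$ and call it a \emph{window}. The task is to compute the table
\[
\MP^m_{\le k}[i]=|\{j\ne i : d_H(T_i^m,T_j^m)\le k\}|,
\]
where $d_H$ is the Hamming distance. Our algorithms find the analogous tables $\MP^m_{=d}$ for each exact distance $d\le k$ and add them up.

\begin{example}
The length-3 windows of $T=\mathtt{abcabba}$ are $\mathtt{abc}$, $\mathtt{bca}$, $\mathtt{cab}$, $\mathtt{abb}$, $\mathtt{bba}$. Here $\MP^3_{\le1}=(1,1,0,1,1)$ and $\MP^3_{\le2}=(2,1,1,3,3)$.
\end{example}

The first worst-case results concerned $k=1$~\cite{Alzamel}, where the best bound is $\Oh(n\log n)$~\cite{Amir,Hooshmand}. For every constant $k$, Charalampopoulos, Iliopoulos, Kociumaka, Pissis, Radoszewski, and Straszy\'nski~\cite{source} gave two linear-space algorithms. One is deterministic and takes $\Oh(nm^k)$ time. The other is a Las-Vegas algorithm that takes $\Oh(n\log^kn)$ time with high probability. To our knowledge, these bounds have not been improved; see Table~\ref{tab}.

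\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
\textbf{Case} & \textbf{Previous time} & \textbf{This paper}\\\hline
$k=1$ & $\Oh(n\log n)$ \cite{Amir,Hooshmand} & $\Oh(n\sqrt{\log n}\,(\log\log n)^2)$\\
$k=2$ & $\Oh(n\log^2n)$, randomized \cite{source} & $\Oh(n\log n\,(\log\log n)^5)$\\
$k\ge3$ & $\Oh(n\log^kn)$, randomized \cite{source} & $\Oh(n\log^{k-1}n)$\\\hline
constant-sized alphabet & $\Oh(nm^k)$ \cite{source} & $\Oh(nm^{\lceil k/2\rceil})$
\end{tabular}
\caption{Worst-case bounds for constant $k$. The new algorithms are deterministic. They use $\Oh(n)$ space, except that in the last row we show this only for $m=\Oh(\log n)$.}\label{tab}
\end{table}

\paragraph{The $n\log^kn$ barrier.}
The factor $\log^kn$ comes from the $k$-errata trees of Cole, Gottlieb, and Lewenstein~\cite{CGL}, and it is shared by many problems with $k$ mismatches. Charalampopoulos, Kociumaka, Pissis, and Radoszewski~\cite{LCS} reduced it to $\log^{k-1/2}n$ for the longest common substring with $k$ mismatches ($k$-LCS). They left open whether their techniques extend to mappability, which needs a separate answer for each position. For text indexing, the space of errata trees has recently been reduced~\cite{BBM,KR}, but these results do not give a faster algorithm for mappability. The known lower bounds~\cite{source,CFS} require $k$ to grow with $n$.

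\paragraph{Our contributions.}
Throughout the paper, $k\ge1$ is a constant.
\begin{enumerate}
\item In Section~\ref{sec:enc}, we reduce mappability, for any $m$ and any integer alphabet, to counting within clusters of total size $\Oh(n)$ whose members have $\Oh(\log n)$-bit encodings.
\item In Section~\ref{sec:main}, we count within such clusters at a rate of up to $\Theta(\log n)$ counter updates per instruction. This gives the bounds of Table~\ref{tab} for $k\ge2$. It also solves $k$-LCS in $n\log^{k-1}n\,(\log\log n)^{\Oh(1)}$ time for $k\ge2$, improving on~\cite{LCS}.
\item In Section~\ref{sec:one}, we obtain the bound for $k=1$.
\item In Section~\ref{sec:small}, we achieve time $\Oh(n(\min\{m,\log n\}^h+m^{k-h}))$ over constant-sized alphabets, for any integer $h$ with $k/2\le h<k$.
\item In Section~\ref{sec:lb}, we consider algorithms that combine counters and never let a window influence the answer for a window at distance more than $k$. We show that they need $n\log^kn/(\log\log n)^{\Oh(1)}$ counter updates in the worst case. For $k\ge2$, our running time is thus optimal in this model, up to $\log\log n$ factors, given $\Oh(\log n)$ updates per instruction. This is not a lower bound for unrestricted algorithms.
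\end{enumerate}

Several ingredients come from earlier work. Grouping strings by a subset of their positions is the idea of bit-sampling hashing~\cite{IM}. Our way of choosing the positions is related to the entropy argument in correlation rounding~\cite{RT}. Stable partitioning of packed $\sqrt{\log n}$-bit records was used for counting inversions~\cite{CP} and building wavelet trees~\cite{BGKS,MNV}, and it was applied to $k$-LCS in~\cite{LCS}. Section~\ref{sec:one} anchors windows at synchronizing positions and at ends of periodic fragments, as in~\cite{LCS,KK,KR}. Section~\ref{sec:small} combines meeting in the middle, used for short patterns in~\cite{KR}, with the inclusion-exclusion step of~\cite{source}. The last step of Section~\ref{sec:lb} is Nechiporuk's argument for rectifier networks; see~\cite{JS}.

\section{Preliminaries}
Logarithms are binary, $L=\lceil\log n\rceil$, and $n$ is sufficiently large. Hidden constants may depend on $k$. We use the word RAM with $\Theta(L)$-bit words, on which radix sort orders $r$ keys of $\Oh(L)$ bits in $\Oh(r+\sqrt n)$ time. Letters are integers bounded by $n^{\Oh(1)}$, so we may rename them to lie in $\{1,\ldots,n\}$. For $k\ge2$, our main result holds for any ordered alphabet, because there is time to sort the letters by comparisons.

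A \emph{fragment} is a substring of $T$ specified by its endpoints. Two strings are \emph{close} if they have the same length and Hamming distance at most $k$.

\paragraph{Suffix array.}
After $\Oh(n)$-time preprocessing, we have the suffix array and the LCP array of $T$, and we can find the length $\lce(i,j)$ of the longest common prefix of two suffixes in $\Oh(1)$ time~\cite{BF,KSB}. To \emph{name} fragments is to give them $\Oh(L)$-bit identifiers that coincide exactly for equal strings. One scan of the LCP array names all fragments of a given length. Any $\Oh(n)$ fragments of mixed lengths can be named in $\Oh(n\log\log n)$ time: process them by decreasing length, and use union-find to maintain the intervals of suffixes that share a prefix of the current length.

\paragraph{Packed streams.}
A \emph{pass} is a deterministic procedure that reads $\Oh(1)$ bit streams, writes $\Oh(1)$ bit streams, uses $o(L)$ bits of memory, and makes $L^{\Oh(1)}$ steps between consecutive reads or writes. Streams are stored with $\Theta(L)$ bits per word. Tabulating the effect of $\lfloor L/2\rfloor$ reads and writes from every memory state gives the following.

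\begin{fact}[{see~\cite[Section 2]{LCS}}]\label{f:pass}
After $n^{1/2+o(1)}$-time preprocessing of a pass, each of its executions that reads and writes $b$ bits in total takes $\Oh(1+b/L)$ time.
\end{fact}

We use $L^{\Oh(1)}$ different passes, so their preprocessing takes $o(n)$ time and space.

\paragraph{Synchronizing sets.}
The next result is needed only for $k=1$.

\begin{fact}[\cite{KK}]\label{f:sync}
For a positive integer $\tau\le n/2$, one can deterministically construct in $\Oh(n)$ time a set $S\subseteq\{1,\ldots,n-2\tau+1\}$ of size $\Oh(n/\tau)$ with two properties. First, whether $i\in S$ depends only on the string $T_i^{2\tau}$. Second, for $i\le n-3\tau+2$, we have $S\cap[i,i+\tau)=\emptyset$ if and only if $T_i^{3\tau-1}$ has a period of at most $\tau/3$.
\end{fact}

\section{Encoding Windows in $\Oh(\log n)$ Bits}\label{sec:enc}
A \emph{cluster} is a multiset $C$ of equal-length fragments, together with a string $\mu$ of that length, called its \emph{centre}. The \emph{support} of a string $x$ is $\supp(x)=\{p: x[p]\ne\mu[p]\}$. A cluster also comes with:
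\begin{itemize}
\item a partition of the positions into consecutive intervals, called \emph{cells};
\item \emph{position codes} $\pi(p)$, which are distinct for distinct positions in the same cell;
\item \emph{letter codes} $\lambda(p,c)$, which are distinct for distinct letters $c$ at the same position $p$.
\end{itemize}
Codes are non-empty binary strings whose lengths are powers of two. They need to be defined only where some member uses them. The \emph{token} of $x$ at $p\in\supp(x)$ is the string $\texttt{[}\,\pi(p)\,\texttt{:}\,\lambda(p,x[p])\,\texttt{]}$. The \emph{encoding} $E(x)$ lists the tokens of $x$ in order of position, with a separator \texttt{\#} at every boundary between cells. It is a string over six symbols, and it determines $x$ within the cluster. For example, with centre $\mathtt{aaaa}$ and cells $\{1,2\}$ and $\{3,4\}$,
\[
E(\mathtt{abac})=\texttt{[}\,\pi(2)\,\texttt{:}\,\lambda(2,\mathtt b)\,\texttt{]\#[}\,\pi(4)\,\texttt{:}\,\lambda(4,\mathtt c)\,\texttt{]}.
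\]
A cluster is \emph{short} if $|E(x)|\le\kappa L$ for all its members, where the constant $\kappa$ is fixed in the proof of Lemma~\ref{l:clusters}. We represent a cluster by its members and their encodings. The centre is not stored.

\paragraph{Overview of the algorithm.}
We distribute the positions among $k+1$ partitions of the fragments, and each partition separates fragments that differ at one of its positions. A close pair then stays together in at least one partition. Each position goes to the partition to which it reveals the most information. A partition can absorb only $L$ bits per fragment, so the other positions cannot carry much more.

\paragraph{Entropy.}
A \emph{family} $\PP$ is a list of \emph{classes}, each of which is a set of equal-length fragments. Occurrences of a fragment in different classes count as different elements, and the \emph{size} of $\PP$ is the number of elements. For a class $C$, let $C_{p,c}=\{x\in C:x[p]=c\}$. One most frequent letter at $p$ is the \emph{plurality} letter of $C$. The other letters at $p$, and the elements that have them, are called \emph{minority} letters and elements. To \emph{split} $\PP$ at $p$ is to replace each class $C$ by the non-empty sets $C_{p,c}$. Classes of strings shorter than $p$ are unaffected, and are omitted from the sums
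\[
H_p(\PP)=\sum_{C\in\PP}\sum_{c}|C_{p,c}|\log\frac{|C|}{|C_{p,c}|},\qquad
\hat H_p(\PP)=\sum_{C\in\PP}\ \sum_{c\text{ minority}}|C_{p,c}|\left\lceil\log\frac{|C|}{|C_{p,c}|}\right\rceil.
\]

\begin{observation}\label{o:ent}
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $\frac12\hat H_p\le H_p\le3\hat H_p$, and there are at most $\hat H_p$ minority elements at $p$.
\item Refining the classes does not increase $H_p$.
\item Splitting at $p$ decreases $\sum_{C\in\PP}|C|\log|C|$ by exactly $H_p(\PP)$.
\end{enumerate}
\end{observation}
\begin{proof}
A minority letter has $|C_{p,c}|\le|C|/2$, so its logarithm is at least $1$ and rounding at most doubles it. A plurality letter with $s$ occurrences contributes $s\log(|C|/s)\le(|C|-s)\log e$ to $H_p$. This proves~(a). Part~(b) says that conditioning does not increase entropy, and~(c) follows from the definition.
\end{proof}

\begin{lemma}\label{l:sweep}
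Given a family of size $r\le n$, we can visit in increasing order the positions that have minority elements, list these elements grouped by class and letter, and optionally split the family before moving on. Such a \emph{sweep} takes $\Oh(r+n/L)$ time plus $\Oh(1)$ time per listed element. It uses arrays of size $\Oh(n)$ that are initialized once for all sweeps.
\end{lemma}
\begin{proof}
Each class is a doubly linked list that knows its size, and each element points to its class. For every two neighbours in a list, an $\lce$ query gives the next position at which they differ, if any. We store this \emph{event} in a doubly linked bucket for that position. A bit vector marks the non-empty buckets, so skipping the empty ones takes $\Oh(n/L)$ time in total.

Suppose that a class has $t\ge1$ minority elements at the current position. It then has between $1$ and $2t$ events there, and they divide its list into runs of equal letters. We group the runs by letter, using an array indexed by letters. We then traverse all groups in lockstep until at most one is unfinished. This takes $\Oh(t)$ time and identifies a plurality letter and all minority elements. To split the class, we move only the minority elements. Whether or not we split, $\Oh(t)$ events have to be deleted or recomputed.
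\end{proof}

\begin{lemma}\label{l:colour}
Given a family $\PP$ of size $r\le n$, in $\Oh(rL+n/L)$ time we can compute refinements $\PP_0,\ldots,\PP_k$ of $\PP$ such that $\sum_pH_p(\PP_j)=\Oh(rL)$ for each $j$, and any two close elements of a class of $\PP$ share a class in some $\PP_j$.
\end{lemma}
\begin{proof}
We sweep $k+1$ copies of $\PP$ side by side. At position $p$, we compute $\hat H_p$ for the current state of each copy. Let $G_p$ be the largest of these values. We split exactly one copy that attains it.

Initially, each copy has $\sum_C|C|\log|C|\le rL$. Hence Observation~\ref{o:ent}(a,c) gives $\sum_pG_p\le2(k+1)rL$, which also bounds the number of elements listed in each sweep. Every copy has $H_p\le3G_p$ when position $p$ is reached, and by Observation~\ref{o:ent}(b) this still holds at the end. Finally, each mismatch of a close pair separates the pair in at most one copy, and there are more copies than mismatches.
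\end{proof}

\paragraph{Constructing the clusters.}
We now turn the entropy bound into codes. We use signs to count each close pair once, and also to pass from average to worst-case encoding length.

\begin{lemma}\label{l:clusters}
Given a set $\mathcal R$ of $r\le n$ fragments, in $\Oh(n+rL)$ time and $\Oh(n)$ space we can compute short clusters $C\subseteq\mathcal R$ of total size $\Oh(r)$ and signs $\epsilon_C\in\{-1,1\}$ such that
\begin{equation}\label{e:cover}
\sum_{C\,:\,x,y\in C}\epsilon_C=1\qquad\text{for all close }x,y\in\mathcal R.
\end{equation}
If the fragments have length at most $m$, the time is also $\Oh(n+rm)$.
\end{lemma}
\begin{proof}
We work in rounds. A round receives a family $\PP$ with a sign for each class. We keep the invariant that~\eqref{e:cover} holds for these classes together with the clusters output so far. The first round receives $\mathcal R$ partitioned by length, with positive signs. Below, $r'$ is the size of $\PP$.

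\emph{Refining.} We apply Lemma~\ref{l:colour}. For each non-empty $I\subseteq\{0,\ldots,k\}$, we compute by radix sort the common refinement $\PP_I$ of the families $\PP_j$ with $j\in I$. Its classes inherit their signs from $\PP$, multiplied by $(-1)^{|I|+1}$. By inclusion-exclusion, replacing $\PP$ with all the families $\PP_I$ preserves the invariant. Observation~\ref{o:ent} gives $\sum_p\hat H_p(\PP_I)=\Oh(r'L)$.

\emph{Encoding.} Let $C$ be a class of $\PP_I$. Its centre consists of its plurality letters. Let $t_p$ be its number of minority elements at $p$. Going from left to right, we close a cell as soon as its values $t_p$ sum to at least $|C|$. Each cell then has sum less than $2|C|$, and the members of $C$ receive at most $\sum_pt_p$ separators in total.

For $1\le t\le|C|$, let $b(t)$ be the least power of two that is at least $\log(2|C|/t)$. We give $\pi(p)$ length $b(t_p)$ and $\lambda(p,c)$ length $b(|C_{p,c}|)$. A position with a code of length $b$ has $t_p\ge2|C|/2^b$, so a cell contains at most $2^b$ such positions. The same holds for the letters at one position. Thus, for each length, consecutive integers can serve as codes.

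Since $t_p\ge|C_{p,c}|$, the token for a minority letter $c$ at $p$ has length $\Oh(\log(|C|/|C_{p,c}|))$. So there are constants $c_1,c_2$ such that the encodings, over all $I$, have total length at most $c_1r'L$, and each token has length at most $c_2L$. One sweep of each $\PP_I$, without splitting, writes all encodings in packed form, in $\Oh(1)$ amortized time per token or separator.

\emph{Removing long encodings.} Put $\kappa=2c_1+kc_2$. For each class $C$, define
\[
C^-=\{x\in C:|E(x)|\le\kappa L\},\qquad C^+=\{x\in C:|E(x)|>2c_1L\}.
\]
The encodings of close members differ in length by at most $kc_2L$, so every close pair in $C$ lies within $C^-$ or within $C^+$. We output $C^-$ with the sign of $C$, and $C^-\cap C^+$ with the opposite sign. Both keep the centre and codes of $C$, so both are short. The set $C^+$ goes to the next round with the sign of $C$. This preserves the invariant.

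The sets $C^+$ have total size at most $r'/2$. Hence there are $\Oh(L)$ rounds, and their sizes sum to $\Oh(r)$. A round takes $\Oh(r'L+n/L)$ time, and its encodings occupy $\Oh(r')$ words. For the last claim, note that a sweep never lists more than $r'm$ elements.
\end{proof}

\section{Computing Mappability in $\Oh(n\log^{k-1}n)$ Time and $\Oh(n)$ Space}\label{sec:main}
In this section we are given short clusters of total size $\Oh(n)$. For each member $x$ and each $d\le k$, we count the members of the same cluster at distance exactly $d$ from $x$. We will do so in $\Oh(nf_k)$ time, where
\[
f_1=\sqrt L\log^2L,\qquad f_2=L\log^5L,\qquad f_k=L^{k-1}\quad\text{for }k\ge3.
\]

\paragraph{Overview of the algorithm.}
The encodings of two close strings become equal after deletions at $d\le k$ places. We locate these places by repeated halving. When each place is known up to $\ell$ symbols, a string takes part in roughly $(L/\ell)^d$ subproblems, but only $\Oh(\ell)$ of its bits matter in each. One more halving costs $\Oh(\ell)$ passes over these bits, that is, $\Oh(\ell^2/L)$ time. For $d\ge3$, the total is dominated by $\ell=\Oh(1)$ and amounts to $\Oh(L^{d-1})$ per string. We must also check that the counts sent back through the recursion are short enough to be packed.

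\paragraph{From distances to cuts.}
The \emph{profile} of a pair $(x,y)$ in a cluster is $(\alpha,\beta,\gamma)$, where $\alpha=|\supp(x)\setminus\supp(y)|$, $\beta=|\supp(y)\setminus\supp(x)|$, and $\gamma$ is the number of mismatches in $\supp(x)\cap\supp(y)$. Thus $d_H(x,y)=\alpha+\beta+\gamma$. An \emph{$(a,b,c)$-alignment} of $(x,y)$ is a triple of sets $(P,Q,R)$ of sizes $a,b,c$ such that
\[
P\subseteq\supp(x),\qquad Q\subseteq\supp(y),\qquad R\subseteq\supp(x)\setminus P=\supp(y)\setminus Q,
\]
and $x$ agrees with $y$ outside $P\cup Q\cup R$. Let $W_{a,b,c}(x)$ be the number of such alignments, summed over all $y$ in the cluster of $x$.

\begin{lemma}\label{l:tri}
Given $|\supp(x)|$ and all $W_{a,b,c}(x)$ with $a+b+c\le k$, we can find in $\Oh(1)$ time the number of members at each distance $d\le k$ from $x$.
\end{lemma}
\begin{proof}
Let $(x,y)$ have profile $(\alpha,\beta,\gamma)$. In an alignment, $P=(\supp(x)\setminus\supp(y))\cup U$ and $Q=(\supp(y)\setminus\supp(x))\cup U$, where $U$ and $R$ are disjoint subsets of the common support that together contain its $\gamma$ mismatches. So alignments exist only if $e:=a-\alpha=b-\beta\ge0$ and $\gamma\le c+e$. Their number is then
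\[
\binom{|\supp(x)|-\alpha-\gamma}{c+e-\gamma}\binom{c+e}{e}.
\]
The conditions imply $\alpha+\beta+\gamma\le a+b+c-e$. Hence either $\alpha+\beta+\gamma<a+b+c$, or the profile is $(a,b,c)$ and there is exactly one alignment. We can therefore recover the number of members $y$ of each profile, in increasing order of $\alpha+\beta+\gamma$.
\end{proof}

A pass over $E(x)$ gives $|\supp(x)|$, and sorting the encodings gives $W_{0,0,0}$. To compute the other values, we express alignments in terms of encodings.

An encoding has three kinds of \emph{pieces}: whole tokens, letter codes of tokens, and \emph{gaps}. A gap is an empty string at a place that is not strictly inside a token. Let $\theta\in\{\tD,\tI,\tS\}^d$. A \emph{left cut} of $x$ of type $\theta$ is a factorization
\[
E(x)=z_0u_1z_1\cdots u_dz_d
\]
in which $u_i$ is a token if $\theta_i=\tD$, a gap if $\theta_i=\tI$, and a letter code if $\theta_i=\tS$. In a \emph{right cut}, $u_i$ is instead a gap if $\theta_i=\tD$ and a token if $\theta_i=\tI$. In both cases we require $z_i$ to be non-empty whenever $\theta_i\theta_{i+1}=\tI\tD$. Two cuts \emph{match} if they have the same sequence $(z_0,\ldots,z_d)$.

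\begin{lemma}\label{l:cuts}
The $(a,b,c)$-alignments of $(x,y)$ correspond bijectively to the choices of a type $\theta$ with $a$ letters $\tD$, $b$ letters $\tI$, and $c$ letters $\tS$, together with a left cut of $x$ and a matching right cut of $y$ of that type.
\end{lemma}
\begin{proof}
Delete from $E(x)$ the tokens at $P\subseteq\supp(x)$ and the letter codes at $R\subseteq\supp(x)\setminus P$. Do the same in $E(y)$ for sets $Q$ and $R'$. Separators and position codes identify positions, while letter codes are non-empty and identify letters. So the two results are the same string $z$ if and only if $R=R'$ and $(P,Q,R)$ is an alignment. In particular, matching cuts define an alignment.

Conversely, an alignment fixes $z$ and the place in $z$ of each of the $a+b+c$ deletions. Matching cuts for it are obtained by listing the deletions by place, respecting their order in $E(x)$ and their order in $E(y)$. A token deleted from one string then corresponds to a gap in the other. Only deleted tokens can share a place, and the rule on $\tI\tD$ forces those of $x$ to precede those of $y$. So exactly one listing is allowed.
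\end{proof}

From now on, we fix a type $\theta$ of length $d\in\{1,\ldots,k\}$. Every member of a cluster acts as a \emph{source}, and its cuts are its right cuts. One representative of each distinct string in a cluster also acts as a \emph{query}, and its cuts are its left cuts. For each query, we need the number of matching pairs formed by one of its cuts and a cut of a source in its cluster. The result is then copied to the members equal to the query.

\paragraph{Items.}
Matching cuts have the same length $N=|z_0\cdots z_d|\le\kappa L$, and we process each $N$ separately. The length of a piece belongs to the set $\Lambda$ of numbers up to $\kappa L$ of the form $0$, $2^i$, or $2^i+2^j+3$. An \emph{item} is a query or a source $x$ together with a vector $(w_1,\ldots,w_d)\in\Lambda^d$ whose sum is $|E(x)|-N$. The cuts of the item are the cuts of $x$ with $|u_i|=w_i$ for all $i$.

Over all $N$, there are $\Oh(n\log^{2d}L)$ items. For a single $N$, there are only $\Oh(n)$. Indeed, an integer has $\Oh(1)$ representations as a sum of at most $4k$ powers of two, by induction, because the largest term is within a factor $4k$ of the sum. After bucketing the strings by $|E(x)|$, we can list the items for a given $N$ in $\Oh(1)$ time each, plus $L^{\Oh(1)}$.

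Write $s_i=w_1+\cdots+w_i$, and index encodings from $0$. A cut of an item is specified by its \emph{offsets} $o_i=|z_0\cdots z_{i-1}|$. The string $z=z_0\cdots z_d$ is given by
\begin{equation}\label{e:z}
z[j]=E(x)[j+s_t],\qquad\text{where }t=|\{i:o_i\le j\}|.
\end{equation}
Call $o\in[0,N]$ \emph{$i$-legal} if a piece of length $w_i$, of the kind required for $u_i$, starts at index $o+s_{i-1}$ of $E(x)$. A tuple $(o_1,\ldots,o_d)$ specifies a cut exactly when each $o_i$ is $i$-legal and $o_i\le o_{i+1}$ for all $i<d$, with strict inequality if $\theta_i\theta_{i+1}=\tI\tD$. Two cuts match exactly when they have the same offsets and the same $z$.

\paragraph{Boxes.}
For a power of two $\ell$, a \emph{box of side $\ell$} is a product $J=J_1\times\cdots\times J_d$ of integer intervals of the form $[q\ell,(q+1)\ell)$. If $\ell>1$, it splits into $2^d$ \emph{children} of side $\ell/2$. An index $j\in[0,N)$ is \emph{open} if $\min J_i\le j<\max J_i$ for some $i$, and \emph{settled} otherwise. For a settled $j$, the number $t$ in~\eqref{e:z} is the same for all offset tuples in $J$, so $z[j]$ depends only on the item. For an item and a box $J$, we make the following definitions.
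\begin{itemize}
\item The item is \emph{active} if it has a cut with offsets in $J$.
\item Its \emph{key} consists of its cluster and the symbols $z[j]$ at all settled indices. A \emph{group} consists of all active items with a given key.
\item Its \emph{label} records whether it is a query, the symbols $E(x)[j+s_t]$ for all open $j$ and all $t\in\{0,\ldots,d\}$, and the set of $i$-legal offsets in $J_i$ for each $i$. A label has $\Oh(\ell)$ bits.
\item For a query item, its \emph{value} $\val_J$ is the number of matching pairs with offsets in $J$ formed by one of its cuts and a cut of a source item in its cluster.
\end{itemize}
The next properties follow directly from these definitions and~\eqref{e:z}.

\begin{observation}\label{o:box}
\begin{enumerate}[label={\rm(\alph*)}]
\item Only source items in the group of a query item contribute to its value. The contribution of each is determined by the two labels. It is at most $\ell^d$, and it equals $1$ if $\ell=1$.
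\item For $\ell>1$, the value $\val_J$ is the sum of $\val_{J'}$ over the children $J'$ of $J$.
\item The label for $J$ determines whether the item is active in a child $J'$, its label for $J'$, and the $\Oh(\ell)$ symbols that are settled for $J'$ but not for $J$.
\end{enumerate}
\end{observation}

\paragraph{Processing a top box.}
Let $\ell_0$ be the least power of two that is at least $\sqrt L$. The \emph{top boxes} are the $\Oh(L^{d/2})$ boxes of side $\ell_0$ that meet $[0,N]^d$. For each of them, we compute the keys and labels of all items. This takes $\Oh(1)$ passes over each encoding, and hence $\Oh(1)$ time per item. We then form the groups by radix sort.

Let $\rho=\Theta(\sqrt L)$ bound the number of bits in a label. A group with more than $2^{3\rho}$ items is solved directly: we count the sources with each label and apply Observation~\ref{o:box}(a) to all pairs of labels. The pairs take $2^{2\rho}L^{\Oh(1)}$ time, so the total time is linear in the size of the group.

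In the remaining groups, every value is at most $\ell_0^d2^{3\rho}$. Thus both labels and values have $\Oh(\sqrt L)$ bits and fit in the memory of a pass. We write the labels of these groups into one packed list, group by group, with a flag on the first item of each group. We give this list to the recursive procedure below.

\paragraph{Processing a packed list.}
The procedure receives a box $J$ and a list of groups in the above format. It returns the values of the query items in list order. A value $v$ is written in a self-delimiting code of $\Oh(\log(v+2))$ bits.

If $J$ has side $1$, one pass counts the sources in each group and another copies the count to each query of the group. Otherwise, we start with zero sums and do the following for each child $J'$.
\begin{enumerate}
\item Drop the items that are inactive in $J'$. Replace the label of each remaining item by its label for $J'$ and its newly settled symbols.
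\item For each of the $\Oh(\ell)$ bits of the newly settled symbols in turn, stably partition the whole list by that bit. Keep the sequence of these bits for the query items.
\item Discard the newly settled symbols and recurse on $J'$.
\item Undo the partitions on the returned values, in reverse order. The kept bits tell us how to divide the list into its two parts and how to interleave them. Insert zeros for the dropped queries and add the result to the sums.
\end{enumerate}
In steps~1 and~2, a pass flags an item exactly when it is the first of its former group to be written to its output stream. Groups therefore stay contiguous and correctly flagged, and after step~2 they are groups of $J'$. Altogether, the call makes $\Oh(\ell)$ passes.

\paragraph{Correctness.}
By Observation~\ref{o:box} and induction on the side, the procedure returns $\val_J$. Every cut belongs to exactly one length $N$, one item, and one top box. Summing the values of a query over all of these gives its number of matching pairs of type $\theta$. Lemmas~\ref{l:cuts} and~\ref{l:tri} then yield the number of members at each distance.

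\paragraph{Complexity.}
Define the \emph{weight} of an item in a box of side $\ell$ as $\ell+s_d$ if it is active, and as $0$ otherwise. We first show that the weights pay for all streams, including those that carry values.

\begin{lemma}\label{l:bits}
In a call for a box $J$, each pass reads and writes a number of bits that is at most proportional to the total weight of the items in $J$.
\end{lemma}
\begin{proof}
Labels, flags, and newly settled symbols take $\Oh(\ell)$ bits per item. The numbers carried for a query item never exceed its value $\val_J$. Consider a group with $q\ge1$ queries and $g$ sources. Its values are at most $\ell^dg$, so they take $\Oh(q\ell+q\log(g+2))$ bits. Moreover,
\[
q\log(g+2)=q\log q+q\log\frac{g+2}{q}\le q\log q+g+2.
\]
It remains to bound $q\log q$. For each query item of the group, choose a cut in $J$. Describe it by its offsets relative to $J$, the symbols of $z$ at the open indices, and the strings $u_1,\ldots,u_d$. The description has $\Oh(\ell+s_d)$ bits. Together with the key of the group, it determines $E(x)$ and $(w_1,\ldots,w_d)$. The queries of a cluster are distinct strings, so the $q$ descriptions are distinct. Their total length is therefore $\Omega(q\log q)$, as required.
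\end{proof}

\begin{lemma}\label{l:weight}
For a query or source $x$ and a side $\ell\le\ell_0$, the total weight of the items of $x$, over all $N$ and all boxes of side $\ell$, is $\Oh\big(\ell\cdot(L\log^2(2\ell)/\ell)^d\big)$.
\end{lemma}
\begin{proof}
We enumerate the active combinations of an item and a box by choosing $(w_i,J_i)$ for $i=1,\ldots,d$ in turn. These choices determine $N$. At step $i$, we know $s_{i-1}$, and a piece of length $w_i$ of the required kind must start in $J_i+s_{i-1}$.

For $w_i\le\ell$, there are $\Oh(\log^2(2\ell))$ lengths and $\Oh(L/\ell)$ intervals. A choice with $w_i>\ell$ is determined by its piece. Pieces of one kind are disjoint, so the lengths $w_i$ of these choices sum to at most $\kappa L$. Hence the sum of $1+w_i/\ell$ over all choices at step $i$ is $\Oh(L\log^2(2\ell)/\ell)$. The claim follows from $\ell+s_d\le\ell\prod_i(1+w_i/\ell)$.
\end{proof}

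\begin{lemma}\label{l:count}
Given short clusters of total size $\Oh(n)$, in $\Oh(nf_k)$ time and $\Oh(n)$ space we can count, for each member and each $d\le k$, the members of its cluster at distance exactly $d$.
\end{lemma}
\begin{proof}
There are $\Oh(1)$ types. For a type of length $d$, the work at the top boxes takes $\Oh(nL^{d/2}\log^{2d}L)=\Oh(nf_d)$ time. There are $L^{\Oh(1)}$ sorts and recursive calls, so their additive overheads total $o(n)$. By Fact~\ref{f:pass} and Lemmas~\ref{l:bits} and~\ref{l:weight}, the remaining time is at most proportional to
\[
\sum_{\ell=1,2,4,\ldots,\ell_0}\frac{\ell}{L}\cdot n\ell\left(\frac{L\log^2(2\ell)}{\ell}\right)^{d}
=nL^{d-1}\sum_{\ell=1,2,4,\ldots,\ell_0}\ell^{2-d}\log^{2d}(2\ell).
\]
The last sum is $\Oh(\sqrt L\log^2L)$ for $d=1$, $\Oh(\log^5L)$ for $d=2$, and $\Oh(1)$ for $d\ge3$. So the time is $\Oh(nf_d)=\Oh(nf_k)$.

We handle one length $N$ and one top box at a time, and thus hold $\Oh(n)$ items. Each of the $\Oh(\log L)$ levels of recursion stores $\Oh(\sqrt L)$ bits per item. The space is therefore $\Oh(n)$ words.
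\end{proof}

Now apply Lemma~\ref{l:clusters} to all windows, and Lemma~\ref{l:count} to the resulting clusters. By~\eqref{e:cover}, the signed sum of the counts for $T_i^m$ is $\MP^m_{=d}[i]$ for $d\ge1$, and $\MP^m_{=0}[i]+1$ for $d=0$. For $k\ge2$, the $\Oh(nL)$ time needed to build the clusters is within $\Oh(nf_k)$. This proves our main result.

\begin{theorem}\label{t:main}
For every constant $k\ge2$ and every $m$, the $(k,m)$-mappability of a length-$n$ text can be computed deterministically in $\Oh(n)$ space. The time is $\Oh(n\log^{k-1}n)$ for $k\ge3$ and $\Oh(n\log n\,(\log\log n)^5)$ for $k=2$.
\end{theorem}

\begin{corollary}
For constant $k\ge2$, the length of a longest common substring with at most $k$ mismatches of two strings of total length $n$ can be computed in $\Oh(nf_k\log\log n)$ time.
\end{corollary}
\begin{proof}
Let $T_1,T_2$ be the strings and $\ell$ the answer. We test whether $\ell\ge m$ by the reduction of~\cite{source}. If both strings have length at least $m$, this holds exactly when the tables $\MP^m_{\le k}$ of $T_1T_2$ and of $T_1T_2[1..m-1]$ differ at some $i\le|T_1|-m+1$. We first test $m=L^2$. If $\ell\ge L^2$, we run the $\Oh(n+\frac n\ell\log^{k+1}n)$-time $k$-LCS algorithm of~\cite{LCS}. Otherwise, binary search finds $\ell$ with $\Oh(\log\log n)$ tests.
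\end{proof}

\section{Computing $(1,m)$-Mappability in $o(n\log n)$ Time}\label{sec:one}
For $k=1$, Lemma~\ref{l:count} is fast enough, but we cannot afford to apply Lemma~\ref{l:clusters} to all windows. Instead, we let nearby windows share one encoding. The table $\MP^m_{=0}$ follows from naming the windows, so we count pairs at distance exactly $1$. Let $\tau=\lceil\sqrt L\rceil$, and number the offsets within a window from $0$. The \emph{head} of a window is its prefix of length $3\tau-1$, and its \emph{tail} is its suffix of length $\tau$.

\paragraph{Mismatches in the head or tail.}
For a fixed offset $p$, we sort the windows by the names of their parts before and after $p$. Subtracting the number of equal windows from the size of each class counts the pairs whose only mismatch is at $p$. Doing this for all offsets in the head or tail takes $\Oh(n\tau)$ time. If $m<4\tau$, we treat every offset in this way and are done. Otherwise, it remains to count pairs with equal heads and equal tails.

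\paragraph{Anchors.}
Call a length-$m$ string $X$ \emph{periodic} if the smallest period of its head is at most $\tau/3$. Its \emph{anchor} $e(X)$ is then the length of its longest prefix with that period. For a non-periodic window $T_i^m$, the anchor is the least $e\in[0,\tau)$ with $i+e\in S$, where $S$ is given by Fact~\ref{f:sync}. This anchor exists and depends only on the head. In both cases, the head and the anchor $e$ determine the first $e$ letters. Each anchor is computed in $\Oh(\tau)$ time, by finding the period of the head and then scanning $S$ or making one $\lce$ query.

\paragraph{Pairs with equal anchors.}
The \emph{zone} of a window with anchor $e$ is its fragment of length $\tau\lfloor(m-e)/\tau\rfloor$ starting at offset $e$. Everything after the zone lies in the tail. So two windows with the same head, tail, and anchor are at the same distance as their zones. Windows with empty zones can be ignored.

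\begin{lemma}\label{l:zones}
There are $\Oh(n/\tau)$ non-empty fragments that are zones, and each is the zone of at most $\tau$ windows.
\end{lemma}
\begin{proof}
A window ends fewer than $\tau$ letters after its zone, which gives the second claim. The zone of a non-periodic window starts in $S$ and has one of two possible lengths.

Now consider two periodic windows with non-empty zones that start in the same block of $\tau$ consecutive positions. Their heads overlap in at least $2\tau$ letters, so they have the same smallest period by the periodicity lemma~\cite{FW}. This period breaks inside both windows, and hence at the same position of $T$. So each block contributes one starting position and at most two lengths.
\end{proof}

We apply Lemma~\ref{l:clusters} to the zones, in $\Oh(n+nL/\tau)=\Oh(n\tau)$ time. In each cluster, we replace a zone by one copy for each of its windows. We then divide the cluster according to the head, tail, and anchor of these windows, keeping its sign and encodings. By Lemma~\ref{l:zones}, the resulting short clusters have total size $\Oh(n)$. Lemma~\ref{l:count} and~\eqref{e:cover} give the required counts in $\Oh(nf_1)$ time.

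\paragraph{Pairs with different anchors.}
Suppose that windows $X$ and $Y$ have equal heads and tails, and $e(X)<e(Y)$. Then both are periodic, they differ at offset $e(X)$, and so $e(X)<m-\tau$. Let $X^*$ be $X$ with the letter at offset $e(X)$ replaced by the one that continues the period. Then $d_H(X,Y)=1$ if and only if $Y=X^*$. Conversely, if $X$ is periodic and $e(X)<m-\tau$, then $X^*$ has the head and tail of $X$ and a larger anchor. It thus suffices to match these strings $X^*$ against the periodic windows.

A periodic string is identified by its head, its anchor, and its suffix starting at the anchor. We find $e(X^*)$ by checking the next $\tau$ letters directly and then making one $\lce$ query. Since $e(X^*)>e(X)$, the suffix is a fragment of $T$. We name all heads and suffixes and sort the triples. Each $X$ is credited with the number of windows equal to $X^*$, and each $Y$ with the number of windows $X$ such that $X^*=Y$. This takes $\Oh(n\tau)$ time and completes the algorithm.

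\begin{theorem}\label{t:one}
For every $m$, the $(1,m)$-mappability of a length-$n$ text over an integer alphabet can be computed deterministically in $\Oh(n\sqrt{\log n}\,(\log\log n)^2)$ time and $\Oh(n)$ space.
\end{theorem}

\section{Computing Mappability in $\Oh(nm^{\lceil k/2\rceil})$ Time for Small Alphabets}\label{sec:small}
Let the alphabet have constant size, let $h$ be an integer with $k/2\le h<k$, and put $w=\min\{m,L\}$. A mismatch can now be repaired in just one of the two strings, by trying all letters. This lets us share the mismatches between the strings.

We apply Lemma~\ref{l:clusters} to all windows in $\Oh(nm)$ time. Every member of a cluster has a support of size $\Oh(w)$. Within the same time, we record all centres, cells, and codes. For each member $x$ and each position, we also record the place in $E(x)$ where the token for that position is or would be.

Fix a profile $(\alpha,\beta,\gamma)$ with sum at most $k$. We write it as $(\alpha_1,\beta_1,\gamma_1)+(\alpha_2,\beta_2,\gamma_2)$, as follows.
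\begin{itemize}
\item If $\alpha>h$, the first summand is $(h,0,0)$.
\item If $\beta>h$, the second summand is $(0,h,0)$.
\item Otherwise, the summands are $(\alpha,0,\gamma_1)$ and $(0,\beta,\gamma_2)$, each with sum at most $h$. This is possible because $2h\ge k$.
\end{itemize}
A \emph{left variant} of $x$ is a string $z$ such that $(x,z)$ has the first profile. A \emph{right variant} of $y$ is a string $z$ such that $(z,y)$ has the second. We consider only variants whose tokens are all defined in the cluster. A member has $\Oh(w^{\alpha_1+\gamma_1}m^{\beta_1})$ left variants and $\Oh(w^{\beta_2+\gamma_2}m^{\alpha_2})$ right variants. In all three cases, both numbers are $\Oh(w^h+m^{k-h})$. The encoding of a variant has $\Oh(L)$ bits and is obtained in $\Oh(1)$ time.

Suppose that $z$ is a left variant of $x$ and a right variant of $y$, with sets of changed positions $P$ and $Q$. If $P\cap Q=\emptyset$, then $(x,y)$ has profile $(\alpha,\beta,\gamma)$. Conversely, a pair with this profile has exactly $\binom\alpha{\alpha_1}\binom\beta{\beta_1}\binom\gamma{\gamma_1}$ common variants with $P\cap Q=\emptyset$, one for each choice of the mismatches at which $z$ takes the letter of $y$.

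We enforce disjointness by inclusion-exclusion. Each variant $z$ produces a key $(\text{cluster},E(z),B)$ for every subset $B$ of its changed positions, and we radix sort all keys. For each key of a left variant of $x$, we credit $x$ with $(-1)^{|B|}$ times the number of equal keys of right variants. The sum $\sum_{B\subseteq P\cap Q}(-1)^{|B|}$ is $1$ if $P\cap Q=\emptyset$ and $0$ otherwise. So dividing the total by the product of binomials gives the number of members $y$ with the given profile. Summing over profiles and using~\eqref{e:cover} yields the following.

\begin{theorem}\label{t:small}
Let $k$ and the alphabet size be constant. For every integer $h$ with $k/2\le h<k$, the $(k,m)$-mappability can be computed deterministically in $\Oh(n(\min\{m,\log n\}^h+m^{k-h}))$ time and space. For $h=\lceil k/2\rceil$, this is $\Oh(nm^{\lceil k/2\rceil})$.
\end{theorem}

\begin{remark}
For $m=\Oh(\log n)$, time $\Oh(nm^{\lceil k/2\rceil})$ is possible in $\Oh(n)$ space. A window then fits in $\Oh(1)$ words and can replace its encoding, with an arbitrary centre. Divide the positions into $\Oh(1)$ blocks so that any $k$ blocks have at most $\sqrt n$ possible contents. For each set $F$ of at most $k$ blocks, group the windows by their letters outside $F$, and merge equal windows, keeping multiplicities. Each group produces $o(n)$ keys, so the groups can be processed in batches of $\Oh(n)$ keys. This counts the close pairs whose mismatches lie within $F$. M\"obius inversion gives the counts for pairs whose set of mismatching blocks is exactly $F$, and we add these up.
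\end{remark}

\section{A Lower Bound for Counting Networks}\label{sec:lb}
A \emph{counting network} for $T$, $k$, and $m$ is a directed acyclic graph with one input node (of in-degree $0$) and one output node (of out-degree $0$) for each window. Input $j$ must reach output $i$ if and only if $T_i^m$ and $T_j^m$ are close. The graph may depend on $T$ in any way.

Such a graph is the data flow of an algorithm that gives each window a unit counter and then copies, adds, subtracts, and scales counters, without letting a window influence one that is not close to it. The main algorithm of~\cite{source}, run for all distances up to $k$, has this form: a counter in one of its leaves is read only by windows close to all those that contributed to it. Our algorithms have this form too, since matching cuts and common variants occur only for close strings. They evaluate $\Oh(\log n)$ edges per unit of time, because each packed update involves at least one bit of a stream.

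We start with a family of sets that has many containments but no large complete bipartite pattern of them.

\begin{lemma}\label{l:sets}
Let $1\le h\le k$ and $k\le w\le u/4$, with $u$ sufficiently large. There are $t=\Oh(\log u)$ and a non-empty family $\FF$ of subsets of $\{1,\ldots,u\}$, each \emph{small} (of size $w$) or \emph{large} (of size $w+k$), such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item there are $\Omega(|\FF|\cdot\min\{w^h,u^{k-h+1}\})$ pairs of a small and a large member with the first contained in the second;
\item no $t+1$ small members are all contained in each of $t+1$ large members.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $j=k-h$. Independently sample each small set with probability $p=1/\binom{w+j}{j}$ and each large set with probability $q=1/\binom{u-w-j-1}{h-1}$. The \emph{load} of a set of size $w+j$ is its number of sampled small subsets. The load of a set of size $w+j+1$ is its number of sampled large supersets. Every load has expectation $1$. Choose $t=\Oh(\log u)$ with $t!\ge4u^k$. We obtain $\FF$ by discarding every sampled set that contributes to a load greater than $t$.

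Suppose that (b) fails, and let $U$ be the union of the $t+1$ small members. If $|U|\le w+j$, then a superset of $U$ of size $w+j$ has load greater than $t$. Otherwise, a subset of $U$ of size $w+j+1$ does. In either case some of the members in question would have been discarded, a contradiction.

For (a), condition on the sampling of a small set and a large set containing it. They contribute to at most $2u^k$ loads. Such a load exceeds $t$ only if $t$ further contributors are sampled, which has probability at most $1/t!$. So both sets survive with probability at least $\frac12$. The expected number of containments in $\FF$ is thus at least $Z/2$, where
\[
Z=pq\binom uw\binom{u-w}{k}=pq\binom{u}{w+k}\binom{w+k}{k}.
\]
The expected numbers of sampled small and large sets are
\[
\frac{Z}{q\binom{u-w}k}=\Oh(Z/u^{j+1})\qquad\text{and}\qquad\frac{Z}{p\binom{w+k}k}=\Oh(Z/w^h).
\]
Hence, for a small constant $\delta>0$, some outcome has strictly more than $\delta|\FF|\min\{w^h,u^{j+1}\}$ containments. For that outcome, $\FF$ is non-empty.
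\end{proof}

\begin{theorem}\label{t:lb}
For every constant $k\ge1$, there is a constant $c$ such that the following holds for all sufficiently large $n$ and all $m$ with $c\log n\le m\le n^{1/3}$. Some binary text of length $n$ admits only counting networks with
\[
\Omega\left(\frac{n\,g}{(\log\log n)^{k+2}}\right)\text{ edges},\qquad\text{where }g=\min_{0\le h\le k}\big(L^h+m^{k-h}\big).
\]
\end{theorem}
\begin{proof}
Let $h\in\{1,\ldots,k\}$ be the least integer with $L^h\ge m^{k-h}$. The terms for $h$ and $h-1$ in the minimum give $g\le2\min\{L^h,m^{k-h+1}\}$. We apply Lemma~\ref{l:sets} with
\[
u=\min\{\lfloor m/4\rfloor,L^k\},\qquad w=\left\lfloor\frac{\log n}{3\log u}\right\rfloor-k=\Theta(L/\log L).
\]
Then $t=\Oh(\log L)$ and $|\FF|\le2n^{1/3}$, and $\FF$ has $\Omega(|\FF|\,g/\log^kL)$ containments.

\emph{The text.} Let $M=(1^{k+1}0^{k+1})^{k+1}$. Let $\mathit{tag}(i)$ be the $L$-bit representation of $i$ with each bit repeated $k+1$ times, and let $\chi(x)\in\{0,1\}^u$ be the characteristic vector of a set $x$. For each $x\in\FF$ and $0\le i<\lfloor n/(3m|\FF|)\rfloor$, form the string $K_{i,x}=M\cdot\mathit{tag}(i)\cdot\chi(x)$. If $c$ is large enough, its length is at most $m/2$. The text is the concatenation of all strings $0^mK_{i,x}0^m$, padded with zeros to length $n$.

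Consider the windows $0^sK_{i,x}0\cdots0$ with $0\le s<m/2$. Two of them with different shifts $s$ are not close. Indeed, if the shifts differ by more than $k$, the first run of ones in the earlier copy of $M$ faces zeros. If they differ by at most $k$, the first letter of each of its $k+1$ runs of ones faces a zero. Windows with the same shift and different tags are not close either. For the same shift and tag, the windows of a small set $x$ and a large set $y$ are close if and only if $x\subseteq y$.

From now on, we count only inputs for these windows with a small set, and outputs for these windows with a large set. They form $\Omega(ng/\log^kL)$ connected pairs. By Lemma~\ref{l:sets}(b), no $t+1$ inputs all reach the same $t+1$ outputs.

\emph{Charging to edges.} Fix a path for each connected pair. Let $v$ be the last node on it, other than the output, that is reached by at most $t$ inputs. Such a node exists, since the input qualifies. The next node $v'$ is the output or is reached by more than $t$ inputs. Either way, $v'$ reaches at most $t$ outputs. We charge the pair to the edge $vv'$. No edge is charged more than $t^2$ times, which proves the bound.
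\end{proof}

For $m\ge L^k$ we have $g=\Theta(L^k)$. So the $\Oh(n\log^kn)$ bound of~\cite{source} is nearly optimal for algorithms that evaluate a counting network one edge at a time. An algorithm that evaluates $\Oh(\log n)$ edges per step needs $\Omega(n\log^{k-1}n/(\log\log n)^{k+2})$ time, which Theorem~\ref{t:main} matches up to $\log\log n$ factors.

The bound is also nearly tight for smaller $m$ over constant-sized alphabets. For $m\ge L$, the minimum that defines $g$ is attained, up to a factor of $2$, at some $h\ge k/2$. The construction of Section~\ref{sec:small}, or that of~\cite{source} if $h=k$, then gives a network with $\Oh(ng)$ edges.

\section{Final Remarks}
We have shown that, for every constant $k$, mappability can be computed deterministically and in linear space with an exponent of $\log n$ smaller than $k$. Ideally, this exponent would not depend on $k$ at all. Theorem~\ref{t:lb} rules this out for counting networks, but we do not settle it for unrestricted algorithms. Such an algorithm would have to leave the model, for example by cancelling contributions of distant windows or by not treating each window as a separate input.

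Some smaller gaps also remain. For $k=1$, we do not know whether the factor $\sqrt{\log n}$ is necessary. For $k\le2$, our bounds contain $\log\log n$ factors that may be avoidable. We also do not know whether Theorem~\ref{t:small} holds in linear space for all $m$, or whether packing can speed it up by a further logarithmic factor.

\end{document}
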